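\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Ad{\mathrm{Ad}}
\def\vol{\mathrm{vol}}
\def\disc{\mathrm{disc}}
\def\Re{\mathrm{Re}}
\def\d{\mathrm{d}}
\def\bsl{\backslash}
\def\bK{\mathbf{K}}
\def\fa{\mathfrak{a}}
\def\htau{\widehat\tau}

\begin{document}

\pagestyle{plain}

\title{A short proof of the formula for the subregular unipotent contribution to the trace formula for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finis, Hoffmann and Wakatsuki expressed the subregular unipotent term of Arthur's trace formula for the split group $G_2$ through the zeta integral of binary cubic forms.
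We derive their formula from one pointwise lattice point estimate and Siegel's mean value formula.
No analytic property of the zeta integral is assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The unipotent terms in Arthur's trace formula are expected to be governed by zeta integrals of prehomogeneous vector spaces \cite{Hoffmann}.
For the subregular class of the split group $G_2$ over a number field, this was confirmed by Finis, Hoffmann and Wakatsuki \cite{FHW}.
The zeta integral in question is that of binary cubic forms, studied by Shintani \cite{Shintani} and Wright \cite{Wright}.
In this paper, we give a shorter and more elementary proof of their result (Theorem \ref{main}), for all test functions and all truncation parameters.

The proof in \cite{FHW}, the only earlier one known to us, applies Poisson summation to the whole space of cubic forms.
This brings in the singular orbits of that space and of its dual.
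Their terms are regrouped by the method of Kogiso \cite{Kogiso} and estimated through fourteen auxiliary integrals.
They are then evaluated, and the result is compared with the principal part formula for the zeta integral, whereupon most of them cancel.

In our proof these terms never arise.
We count the nonsingular forms directly, in two regions separated by a wall.
On one side, the sum over all four coefficients is close to an integral.
On the other side, the leading coefficient must vanish, and the sum over the last two coefficients is close to an integral.
Both errors obey the single bound \eqref{key}, whose integrability is evident.
Nor does the remainder have to be evaluated: the theorem is obtained by differentiating the identity \eqref{identity} at $s=0$.
Apart from the structure of $G_2$, we use only standard reduction theory, Siegel's formula for $\SL(2)$, and Poisson summation in one and two variables.

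The outer frame of the argument is not new.
The use of the canonical parabolic subgroup, of mean values and of a damping factor is Hoffmann's \cite{Hoffmann}.
The auxiliary kernel $S$ of Section \ref{proof}, Lemma \ref{lem1} with its method of proof, and the statement of Lemma \ref{lem2} come from \cite{FHW}.
Both lemmas are proved here in full.
Our contribution is the proof of Lemma \ref{lem2}, where the difficulty lies, and the direct passage from it to the theorem.
The idea of counting cubic forms in a cusp according to their leading coefficient is borrowed from Davenport \cite{Davenport} and Bhargava, Shankar and Tsimerman \cite{BST}; see \cite{SSSV} for the count of reducible orbits.

Among related works, \cite{FL2} uses direct bounds on theta series to study the convergence of general prehomogeneous zeta integrals and, for a restricted class, their first pole.
Unipotent contributions are determined in \cite{HW} for the symplectic groups of rank two and in \cite{Chaudouard} for $\GL(n)$.

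\section{Main result}\label{result}

Let $F$ be a number field with adele ring $\A$, and let $G$ be the split group of type $G_2$ over $F$.
Fix a Borel subgroup $P_0=M_0N_0$ and a maximal compact subgroup $\bK=\prod_v\bK_v$ of $G(\A)$ admissible relative to $M_0$.
Let $\alpha_1$ be the short and $\alpha_2$ the long simple root, and let $\varpi_1,\varpi_2$ be the fundamental weights.
For $j=1,2$, let $P_j=M_jN_j$ be the standard maximal parabolic subgroup in whose unipotent radical $\alpha_j$ occurs, and put $N_j'=[N_j,N_j]$.

Let $H:G(\A)\to\fa_{M_0}$ be the usual Iwasawa map, and abbreviate $g^\lambda=e^{\langle\lambda,H(g)\rangle}$.
For $T=T_1\alpha_1^\vee+T_2\alpha_2^\vee$, let $\htau_j(g)$ be $1$ if $g^{\varpi_j}>e^{T_j}$ and $0$ otherwise.
This is Arthur's function $\htau_{P_j}(H_{P_j}(g)-T)$.

The measure on the adelic points of a unipotent group or a vector space is chosen so that the rational points have covolume $1$, and $\bK$ has volume $1$.
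A fixed Haar measure on $G(\A)$ then determines one on $M_j(\A)$ through
\begin{equation}\label{iwasawa}
\d g=\delta_j(m)^{-1}\,\d n\,\d m\,\d k\qquad(g=nmk\in N_j(\A)M_j(\A)\bK),
\end{equation}
where $\delta_j$ is the modulus character of $P_j$. We set $\delta_j(g)=\delta_j(m)$.
For $j=1,2$, the kernel $M_j(\A)^1$ of $m\mapsto t=m^{\varpi_j}$ carries the measure for which the quotient measure is $\d t/t$, and $\vol_{M_j}$ is the volume of $M_j(F)\bsl M_j(\A)^1$.
These are the normalizations of \cite{FHW}.

Let $V_1$ be the sum of the root spaces of $\alpha_1$ and $\alpha_1+\alpha_2$, and let $V_2$ be that of $i\alpha_1+\alpha_2$ $(0\le i\le3)$.
Then $V_j\cong N_j/N_j'$, and $M_j$ acts on $V_j$ by $x\cdot m=\Ad(m^{-1})x$.
Let $V_2^0$ be the open orbit in $V_2$.
(In \cite{FHW}, $P_2,M_2,N_2,V_2$ are called $Q,L,U,V$.)
For $f\in C_c^\infty(G(\A))$, put
\begin{gather*}
K_j(g)=\int_{N_j(\A)}f(g^{-1}ng)\,\d n,\qquad f_{\bK,N_j}(1)=\int_\bK K_j(k)\,\d k,\\
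f_{\bK,N_j'}(x)=\int_\bK\int_{N_j'(\A)}f(k^{-1}\exp(x)n'k)\,\d n'\,\d k\qquad(x\in V_j(\A)).
\end{gather*}
The contribution of the subregular unipotent class $C$ is
\begin{equation}\label{cont}
J_C^T(f)=\int_{G(F)\bsl G(\A)}\Big\{\sum_{\gamma\in C(F)}f(g^{-1}\gamma g)-\sum_{j=1}^2\sum_{\eta\in P_j(F)\bsl G(F)}(\htau_jK_j)(\eta g)\Big\}\,\d g,
\end{equation}
and the zeta integral of a test function $\varphi$ on $V_2(\A)$ is
\[
Z(\varphi,s)=\int_{M_2(F)\bsl M_2(\A)}m^{-s\varpi_2}\sum_{x\in V_2^0(F)}\varphi(x\cdot m)\,\d m.
\]

It remains to specify a height on $V_1(\A)$.
Let $X_2$ be a rational root vector for $\alpha_1+\alpha_2$.
The action identifies $M_1$ with $\GL(V_1)$.
By the Iwasawa decomposition, each $y\in V_1(F_v)$ is therefore of the form $xX_2\cdot k$ with $x\in F_v$ and $k\in\bK_v\cap M_1(F_v)$.
The number $\|y\|_v=|x|_v$ is well defined because $\bK_v$ is compact.
The height $\|y\|=\prod_v\|y_v\|_v$ is invariant under $\bK\cap P_1(\A)$ and satisfies $\|X_2\|=1$, as in \cite{FHW}.

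\begin{thm}[{\cite[Theorem 2.1]{FHW}}]\label{main}
Let $f\in C_c^\infty(G(\A))$ and $T\in\fa_{M_0}$ be arbitrary.
Then the integral \eqref{cont} converges absolutely, and
\begin{align*}
J_C^T(f)={}&\lim_{s\to2+0}\frac{\d}{\d s}(s-2)Z(f_{\bK,N_2'},s)-\vol_{M_1}\int_{V_1(\A)}f_{\bK,N_1'}(y)\log\|y\|\,\d y\\
&+\sum_{j=1}^2T_j\,\vol_{M_j}f_{\bK,N_j}(1).
\end{align*}
\end{thm}

Section \ref{proof} reduces the theorem to two lemmas, which are proved in Section \ref{lemmas}.

\begin{rem}
The convergence of \eqref{cont} is a special case of \cite[Theorem 7.1]{FL1}, which we do not use.
Our proof also recovers the facts that $Z(f_{\bK,N_2'},s)$ converges for $\Re(s)>2$ and continues to $\Re(s)>5/3$, with at most a simple pole at $s=2$, of residue $\sum_j\vol_{M_j}f_{\bK,N_j}(1)$.
This half-plane reaches exactly to Shintani's second pole.
The continuation beyond it is not needed, and we do not reprove it.
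\end{rem}

\section{The group $G_2$, binary cubic forms and mean values}\label{g2}

We collect the standard facts that will be used.
From now on, implied constants may depend on $F$, $\bK$, $f$ and $T$, but not on $g$.

The roots of $N_2$ are
\[
\beta_1=\alpha_2,\quad\beta_2=\alpha_1+\alpha_2,\quad\beta_3=2\alpha_1+\alpha_2,\quad\beta_4=3\alpha_1+\alpha_2,\quad\beta_5=3\alpha_1+2\alpha_2.
\]
Those of $N_1'$ are $\beta_3,\beta_4,\beta_5$, and that of $N_2'$ is $\beta_5$.
We have $\varpi_1=\beta_3$ and $\varpi_2=\beta_5$.
For $g\in G(\A)$, we always write
\[
a=g^{\alpha_1},\qquad b=g^{\alpha_1+\alpha_2},\qquad r_i=g^{\beta_i}.
\]
Then
\begin{equation}\label{table}
(r_1,\dots,r_5)=(b/a,\ b,\ ab,\ a^2b,\ ab^2),\qquad\delta_0=a^4b^6,\quad\delta_1=(ab)^5,\quad\delta_2=(ab^2)^3.
\end{equation}

Choose rational root vectors $X_i$ for the $\beta_i$.
They can be scaled so that $x_1X_1+\dots+x_4X_4\in V_2$ corresponds to the binary cubic form with coefficients $x_1,\dots,x_4$, and $V_2^0$ is the set where the discriminant, a quartic polynomial, is nonzero (see \cite{GGS}).
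All we need to know about it is that
\begin{equation}\label{disc}
\disc(0,x_2,x_3,x_4)=x_2^2(x_3^2-4x_2x_4).
\end{equation}
The group $N_2$ is a Heisenberg group with centre $N_2'$. Thus
\begin{equation}\label{heis}
\Ad(n^{-1})x=x+\lambda_n(x)X_5\qquad(n\in N_2,\ x\in V_2),
\end{equation}
and $n\mapsto\lambda_n(x)$ is a homomorphism onto the additive group when $x\ne0$.
Since $P_2$ is the Jacobson--Morozov parabolic subgroup of $C$, we have \cite[Theorem 5]{Hoffmann}
\begin{equation}\label{class}
C(F)=\bigsqcup_{\eta\in P_2(F)\bsl G(F)}\eta^{-1}\exp(V_2^0(F))\,N_2'(F)\,\eta.
\end{equation}

Next we turn to reduction theory.
For given $g$, only finitely many $\eta\in P_j(F)\bsl G(F)$ have $\htau_j(\eta g)\neq0$ \cite[Lemma 5.1]{Arthur}.
Reduction theory for $M_2\cong\GL(2)$ (see \cite{Godement}) provides $R>1$ such that, for every $g$, the function $\eta\mapsto(\eta g)^{\alpha_1}$ on $P_0(F)\bsl P_2(F)$ has the following properties.
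It attains its maximum at a finite number $\nu(g)\ge1$ of points, the maximum is at least $R^{-1}$, and the function exceeds $R$ at no more than one point.
Put $\chi(g)=1/\nu(g)$ if the maximum is attained at the trivial coset, and $\chi(g)=0$ otherwise. Then
\begin{equation}\label{chi}
\sum_{\eta\in P_0(F)\bsl P_2(F)}\chi(\eta g)=1,\qquad
\chi(g)=\begin{cases}0&\text{if }a<R^{-1},\\1&\text{if }a>R.\end{cases}
\end{equation}

Siegel's formula \cite{Siegel}, \cite[\S3.4]{Weil} says that, for a nonnegative or integrable Borel function $\phi$ on $\A^2$, the mean value of $\sum_{y\in F^2\setminus\{0\}}\phi(yh)$ over $h\in\SL(2,F)\bsl\SL(2,\A)$ is $\int\phi$.
The determinant of $\Ad(m)$ on $V_1$ is $\varpi_1(m)$.
Integrating also over the determinants of norm one, we get, for $m\in M_1(\A)$,
\begin{equation}\label{mean}
\int_{M_1(F)\bsl M_1(\A)^1}\sum_{y\in V_1(F)\setminus\{0\}}\phi(y\cdot m_1m)\,\d m_1=\vol_{M_1}\,m^{\varpi_1}\int_{V_1(\A)}\phi(y)\,\d y.
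\end{equation}

Finally, for bounded $\phi$ of compact support, $\int_{V_1(\A)}\phi(y)\|y\|^s\,\d y$ converges absolutely and is holomorphic for $\Re(s)>-1$.
Indeed, $\|\cdot\|_v$ is comparable to the maximum norm for every $v$ and equal to it for almost every $v$.
In the latter case, the mean of $\|y\|_v^\sigma$ over the integral points is $(1-q_v^{-2})/(1-q_v^{-2-\sigma})$, where $q_v$ is the order of the residue field.
The product of these means converges for $\sigma>-1$.

\section{Proof of the main result}\label{proof}

Define a left $P_2(F)$-invariant function $\Theta$ and a left $P_0(F)$-invariant function $S$ by
\begin{align*}
\Theta(g)&=\sum_{x\in V_2^0(F)}\sum_{n'\in N_2'(F)}f(g^{-1}\exp(x)n'g),\\
S(g)&=\sum_{x\in F^\times}\int_{N_1'(\A)}f(g^{-1}\exp(xX_2)n'g)\,\d n',
\end{align*}
and put
\begin{align*}
D_1(g)&=\sum_{\eta\in P_0(F)\bsl P_1(F)}(\htau_1S)(\eta g)-(\htau_1K_1)(g),\\
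D_2(g)&=\Theta(g)-(\htau_2K_2)(g)-\sum_{\eta\in P_0(F)\bsl P_2(F)}(\htau_1S)(\eta g).
\end{align*}
By \eqref{class}, the integrand of \eqref{cont} equals
\begin{equation}\label{split}
\sum_{\eta\in P_1(F)\bsl G(F)}D_1(\eta g)+\sum_{\eta\in P_2(F)\bsl G(F)}D_2(\eta g),
\end{equation}
because the terms involving $S$ cancel.
For given $g$, all these sums are finite, by the finiteness property of $\htau_j$ and the compactness of the support of $f$ (see \eqref{sumS} below).

\begin{lem}\label{lem1}
The function $D_1$ is integrable over $P_1(F)\bsl G(\A)$, and its integral is zero.
\end{lem}

\begin{lem}\label{lem2}
The integral
\[
I(s)=\int_{P_2(F)\bsl G(\A)}D_2(g)\,g^{-s\varpi_2}\,\d g
\]
converges absolutely, and hence is holomorphic, for $\Re(s)>-1/3$.
\end{lem}

Granting these lemmas, we may unfold \eqref{split}.
It follows that \eqref{cont} converges absolutely and that
\[
J_C^T(f)=I(0).
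\]
Now let $\Re(s)>0$. We shall see that the three terms of $D_2$ can then be integrated separately.

First, \eqref{iwasawa} gives the absolutely convergent integral
\begin{equation}\label{term1}
\int_{P_2(F)\bsl G(\A)}(\htau_2K_2)(g)\,g^{-s\varpi_2}\,\d g=\frac{e^{-sT_2}}{s}\,\vol_{M_2}f_{\bK,N_2}(1).
\end{equation}

Second, write $g=nmk\in N_1(\A)M_1(\A)\bK$ and put
\[
t=g^{\varpi_1},\qquad\phi_k(y)=\int_{N_1'(\A)}f(k^{-1}\exp(y)n'k)\,\d n'\qquad(y\in V_1(\A)).
\]
Conjugation by $n$ preserves each coset of $N_1'(\A)$ in $N_1(\A)$ together with its measure.
Since $\beta_3+\beta_4+\beta_5=4\varpi_1$ and $\beta_2=\varpi_2-\varpi_1$, we find
\begin{equation}\label{S}
S(g)=t^4\sum_{x\in F^\times}\phi_k(xX_2\cdot m),\qquad\|xX_2\cdot m\|=g^{-\beta_2}=t\,g^{-\varpi_2}\quad(x\in F^\times).
\end{equation}
The cosets in $P_0(F)\bsl P_1(F)$ correspond to the lines in $V_1(F)$, so
\begin{equation}\label{sumS}
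\delta_1(g)^{-1}\sum_{\eta\in P_0(F)\bsl P_1(F)}S(\eta g)(\eta g)^{-s\varpi_2}=t^{-1-s}\sum_{y\in V_1(F)\setminus\{0\}}\phi_k(y\cdot m)\,\|y\cdot m\|^s.
\end{equation}
We unfold the last term of $D_2$ to $P_0(F)\bsl G(\A)$ and fold it back to $P_1(F)\bsl G(\A)$.
By \eqref{sumS} and \eqref{mean}, its integral is
\begin{equation}\label{term2}
\int_{P_0(F)\bsl G(\A)}(\htau_1S)(g)\,g^{-s\varpi_2}\,\d g=\frac{e^{-sT_1}}{s}\,\vol_{M_1}\int_{V_1(\A)}f_{\bK,N_1'}(y)\,\|y\|^s\,\d y.
\end{equation}
The same computation with $|\phi_k|$ and $\Re(s)$ shows that it converges absolutely.

Third, $\Theta(g)g^{-s\varpi_2}$ is now integrable by Lemma \ref{lem2}.
Write $g=nmk\in N_2(\A)M_2(\A)\bK$.
By \eqref{heis}, integration over $n\in N_2(F)\bsl N_2(\A)$ turns the sum over $N_2'(F)$ in $\Theta$ into an integral over $N_2'(\A)$.
The modulus of $m$ on $N_2'(\A)$ is $m^{\varpi_2}$, while $\delta_2(m)=m^{3\varpi_2}$. Hence
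\begin{equation}\label{term3}
\int_{P_2(F)\bsl G(\A)}\Theta(g)\,g^{-s\varpi_2}\,\d g=Z(f_{\bK,N_2'},2+s).
\end{equation}
Applied to a test function that majorizes $|f|$, this also proves the absolute convergence of the right-hand side.

Combining \eqref{term1}, \eqref{term2} and \eqref{term3}, we obtain
\begin{multline}\label{identity}
s\,Z(f_{\bK,N_2'},2+s)=s\,I(s)+e^{-sT_2}\,\vol_{M_2}f_{\bK,N_2}(1)\\
+e^{-sT_1}\,\vol_{M_1}\int_{V_1(\A)}f_{\bK,N_1'}(y)\,\|y\|^s\,\d y.
\end{multline}
The right-hand side is holomorphic for $\Re(s)>-1/3$.
Since $\int f_{\bK,N_1'}=f_{\bK,N_1}(1)$, its derivative at $s=0$ is
\[
J_C^T(f)-\sum_{j=1}^2T_j\,\vol_{M_j}f_{\bK,N_j}(1)+\vol_{M_1}\int_{V_1(\A)}f_{\bK,N_1'}(y)\log\|y\|\,\d y.
\]
This proves Theorem \ref{main}. \qed

\section{Proofs of the two lemmas}\label{lemmas}

We call a subset of $C_c^\infty(\A^l)$ \emph{bounded} if its members are supported in a common compact set, are invariant under a common open subgroup of the finite part of $\A^l$, and have uniformly bounded archimedean derivatives of each order.
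For example, the functions $\phi_k$ $(k\in\bK)$ form a bounded set.

\subsection{Proof of Lemma \ref{lem1}}

We use the notation of \eqref{S}.
Identify $V_1$ with its dual by a rational basis, and let $m^*$ be the inverse transpose of $m$, so that $(m^*)^{\varpi_1}=t^{-1}$.
The function $D_1$ vanishes for $t\le e^{T_1}$.
For $t>e^{T_1}$, formula \eqref{sumS} with $s=0$ and Poisson summation give
\[
\frac{D_1(g)}{\delta_1(g)}=t^{-1}\sum_{y\ne0}\phi_k(y\cdot m)-\int_{V_1(\A)}\phi_k=\sum_{y\ne0}\hat\phi_k(y\cdot m^*)-t^{-1}\phi_k(0).
\]
Fix $t$ and $k$, and average over $M_1(F)\bsl M_1(\A)^1$ by means of \eqref{mean}.
The middle expression has mean zero.
The absolute value of the last one has mean at most $t^{-1}(\int|\hat\phi_k|+|\phi_k(0)|)\ll t^{-1}$, which is integrable against $\d t/t$ over $t>e^{T_1}$.
The lemma follows from \eqref{iwasawa}. \qed

\subsection{Proof of Lemma \ref{lem2}}

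Let $d=[F:\Q]$.
We regard $r>0$ as the idele of norm $r$ whose components are $r^{1/d}$ at the infinite places and $1$ elsewhere.
A lattice in $F\otimes\R$ has $O(\rho^d)$ nonzero points of length at most $\rho$, for all $\rho>0$.
As the idele classes of norm one form a compact group, it follows that, for a fixed compact set $\Omega\subset\A$,
\begin{equation}\label{points}
\#\{x\in F^\times\mid x/z\in\Omega\}\ll|z|\qquad(z\in\A^\times).
\end{equation}
In particular, this set is empty when $|z|$ is small.

We need the following smooth form of the familiar principle that the number of lattice points in a box is close to its volume.

\begin{lem}\label{count}
Let $\phi$ range over a bounded subset $\mathcal B$ of $C_c^\infty(\A^l)$, let $r_1,\dots,r_l\ge\kappa>0$, and let $\lambda:\A^{l-1}\to\A$ be continuous. Put
\begin{equation}\label{shape}
\Phi(x)=\phi\Big(\frac{x_1}{r_1},\dots,\frac{x_{l-1}}{r_{l-1}},\frac{x_l+\lambda(x_1,\dots,x_{l-1})}{r_l}\Big).
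\end{equation}
For every nonzero $p\in F[x_1,\dots,x_{l-1}]$ of degree at most $4$, we have
\[
\sum_{x\in F^l,\ p(x)\ne0}\Phi(x)=\int_{\A^l}\Phi(x)\,\d x+O\Big(\frac{r_1\cdots r_l}{\min_ir_i}\Big),
\]
where the implied constant depends only on $\mathcal B$ and $\kappa$.
\end{lem}

\begin{proof}
For $h$ in a bounded subset of $C_c^\infty(\A)$, $y\in\A$ and $r>0$, Poisson summation gives
\begin{equation}\label{one}
\Big|\sum_{x\in F}h\Big(\frac{x+y}{r}\Big)-r\int_\A h\Big|\le r\sum_{\xi\in F^\times}|\hat h(r\xi)|\ll1.
\end{equation}
The last bound holds because $\hat h(r\xi)$ vanishes for $\xi$ outside a fixed lattice and is $O((1+r^{1/d}|\xi|_\infty)^{-d-1})$, where $|\cdot|_\infty$ is a norm on $F\otimes\R$.

On the support of $\Phi$, each rational coordinate $x_i$ with $i<l$ is confined to a set $Y_i$ of $O(r_i)$ elements, by \eqref{points}.
We apply \eqref{one} to $x_l,x_{l-1},\dots,x_1$ in turn.
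This replaces the sum over all of $F^l$ by the integral, and the step for $x_i$ costs $O(\prod_{j\ne i}r_j)$.

It remains to remove the zeros of $p$.
By induction on the number of variables, there are at most $4\sum_{i<l}\prod_{j<l,\,j\ne i}\#Y_j$ of them in $Y_1\times\dots\times Y_{l-1}$.
For each of them, the sum over $x_l$ is $O(r_l)$ by \eqref{one}.
\end{proof}

By \eqref{chi}, we have $D_2(g)=\sum_{\eta\in P_0(F)\bsl P_2(F)}E(\eta g)$, where
\[
E=\chi\,\Theta-\chi\,\htau_2K_2-\htau_1S.
\]
We claim that
\begin{equation}\label{key}
E(g)\ll\frac{\delta_0(g)}{\max(a,b)},\qquad\text{and $E(g)=0$ unless $ab\gg1$ and $ab^2\gg1$.}
\end{equation}
This implies Lemma \ref{lem2}.
Indeed, in the coordinates $t_1=g^{\varpi_1}=ab$ and $t_2=g^{\varpi_2}=ab^2$, we have $\max(a,b)\ge\max(t_1^{1/2},t_2^{1/3})$.
For $0<\theta<1$ and real $\sigma$, we therefore get from \eqref{iwasawa}
\[
\int_{P_0(F)\bsl G(\A)}|E(g)|\,g^{-\sigma\varpi_2}\,\d g\ll\iint_{t_1,t_2\gg1}t_1^{-\theta/2}\,t_2^{-(1-\theta)/3-\sigma}\,\frac{\d t_1}{t_1}\frac{\d t_2}{t_2}.
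\]
If $\sigma>-1/3$, this is finite for small $\theta$.

To prove \eqref{key}, we start from the trivial bounds
\begin{equation}\label{trivial}
K_2\ll\delta_0/a,\qquad S\ll\delta_0/b,\qquad S=0\ \text{ unless }b\gg1,
\end{equation}
valid for all $g$.
The first holds because $K_2\ll\delta_2$.
For the others, take $m\in(P_0\cap M_1)(\A)$ in \eqref{S}.
By \eqref{points}, the sum there has $O(b)$ nonzero terms, and $t^4b=\delta_0/b$.

Suppose that $\chi(g)\ne0$, so that $a\ge R^{-1}$.
After left multiplication by $P_0(F)$, we can write $g=nn_0hm_0k$ with $n\in N_2(\A)$ and $k\in\bK$.
Here $n_0\in(N_0\cap M_2)(\A)$ and $m_0\in M_0(\A)$ lie in fixed compact sets, and $h\in M_0(\A)$ is defined by $\alpha_1(h)=a$ and $\beta_2(h)=b$.
Since $a\ge R^{-1}$, the element $c=(h^{-1}n_0h)m_0k$ lies in a fixed compact set, and $g=nhc$.
By \eqref{heis}, the function
\[
\Phi(x)=f\big(g^{-1}\exp(x_1X_1+\dots+x_5X_5)g\big)
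\]
thus has the form \eqref{shape}, with the $r_i$ of \eqref{table}, with $\lambda=\lambda_n$, and with $\phi(x)=f(c^{-1}\exp(\sum x_iX_i)c)$ in a fixed bounded set.
In these coordinates,
\begin{gather*}
\Theta(g)=\sum_{\substack{x\in F^5\\ \disc(x_1,\dots,x_4)\ne0}}\Phi(x),\qquad K_2(g)=\int_{\A^5}\Phi(x)\,\d x,\\
S(g)=\sum_{x_2\in F^\times}\int_{\A^3}\Phi(0,x_2,x_3,x_4,x_5)\,\d x_3\,\d x_4\,\d x_5.
\end{gather*}
By \eqref{points}, there is a constant $\varepsilon>0$ such that, for $i=1,2$, the terms of $\Theta$ with $x_i\ne0$ vanish when $r_i<\varepsilon$.
By \eqref{disc}, there are no terms with $x_1=x_2=0$.
As $b=r_2=ar_1$, we conclude that
\begin{equation}\label{supp}
\chi\,\Theta=0\ \text{ unless $a\gg1$ and $b\gg1$.}
\end{equation}
Moreover, $\chi\htau_2\ne0$ forces $a\gg1$ and $ab^2\gg1$, while $\htau_1S\ne0$ forces $ab\gg1$ and $b\gg1$.
Each of these three pairs of inequalities implies $ab\gg1$ and $ab^2\gg1$.
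This proves the second assertion of \eqref{key}.
For the first, we consider the two sides of the wall $r_1=\varepsilon$.

\smallskip
\emph{Case 1: $b\ge\varepsilon a$.}
We must show that $E\ll\delta_0/b$. Write
\[
E=\chi\,(\Theta-K_2)+\chi\,(1-\htau_2)K_2-\htau_1S.
\]
The last term is $O(\delta_0/b)$ by \eqref{trivial}.
For the other two, we may assume $\chi\ne0$, so $a\gg1$.
If $\htau_2=0$, then $ab^2\ll1$, hence $b\ll1\ll a$ and $K_2\ll\delta_0/a\ll\delta_0/b$.
Finally, \eqref{table} shows that $r_i\gg r_1\ge\varepsilon$ for all $i$, so Lemma \ref{count} with $p=\disc$ gives
\[
\Theta-K_2\ll r_2r_3r_4r_5=\delta_0/b.
\]

\emph{Case 2: $b<\varepsilon a$.}
We must show that $E\ll\delta_0/a$. Write
\[
E=\chi\,(\Theta-S)+(\chi-\htau_1)S-\chi\,\htau_2K_2.
\]
The last term is $O(\delta_0/a)$ by \eqref{trivial}.
For the other two, we may assume $b\gg1$, by \eqref{trivial} and \eqref{supp}.
If $\chi\ne\htau_1$, then $a\le R$ or $ab\le e^{T_1}$, hence $a\ll1\ll b$ and $S\ll\delta_0/b\ll\delta_0/a$.
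Finally, let $\chi\ne0$.
Since $r_1<\varepsilon$, only terms with $x_1=0$ and $x_2\ne0$ occur in $\Theta$.
Only $O(r_2)$ values of $x_2$ contribute to $\Theta$ or $S$.
For each of them, \eqref{disc} is a nonzero polynomial in $x_3,x_4$, and we apply Lemma \ref{count} to the variables $x_3,x_4,x_5$.
As $r_4,r_5\gg r_3\gg1$, this gives
\[
\Theta-S\ll r_2r_4r_5=\delta_0/(ab^2)\ll\delta_0/a.
\]

This establishes \eqref{key}, and with it Lemma \ref{lem2}. \qed

\end{document}
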